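\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{setup}[equation]{Setup}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ce}{\coloneqq}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Db}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\Dsg}{\operatorname{D}_{\operatorname{sg}}}
\newcommand{\sg}{\operatorname{sg}}
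\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title{Fixed rings of simple Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Noether's finiteness theorem fails for simple Noetherian domains. Over a field of characteristic $p$ that is not algebraic over $\F_p$, every finite group of order divisible by $p$ acts on a domain Morita equivalent to a simple quantum torus in such a way that the fixed ring is neither finitely generated nor Noetherian. This follows from a realization theorem: up to a fixed tensor factor, the endomorphism ring of any finitely generated module over a simple quantum torus is a quotient of the fixed ring of such a domain. We also obtain connected graded domains that admit balanced dualizing complexes and have infinitely generated fixed rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field and $G$ a finite group acting on a $\k$-algebra $R$. Suppose $R$ is Noetherian and \emph{affine}, i.e. finitely generated as a $\k$-algebra. When $R$ is commutative, a theorem of Noether~\cite{noether} states that the fixed ring $R^G$ is affine, and hence Noetherian, in every characteristic. Both conclusions hold without commutativity when $|G|$ is invertible in $\k$: averaging over $G$ shows that $R^G$ is Noetherian, and Montgomery--Small~\cite[Theorem 1]{MS} proved that it is affine. We refer the reader to Montgomery's notes~\cite{montgomery} for a general account of the subject.

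The situation is different when the characteristic $p$ of $\k$ divides $|G|$. Nagarajan~\cite{nagarajan} found a commutative Noetherian domain, necessarily not affine, with a non-Noetherian fixed ring. A construction of Bergman and Kharchenko, recounted in~\cite[Chapter 1]{montgomery}, gives affine examples. Here one lets a finite group of unipotent matrices act by conjugation on $M_2(D)$, for a suitable noncommutative algebra $D$, and the fixed ring is the trivial extension $\k \ltimes D$. One may even take $D$ to be simple. However, the action is inner, and the construction depends on the nilpotent elements of $M_2(D)$.

Suppose now that $R$ is a simple domain and that the action is \emph{outer}, meaning that no element $\gamma \ne 1$ acts by conjugation by a unit. In this case the skew group ring $R \rtimes G$ is simple, and $R$ is a finitely generated projective $R^G$-module on both sides, whatever the characteristic. Zalesskii--Neroslavskii~\cite{ZN} discovered that $R^G$ nevertheless need not be simple. It is then natural to ask whether Noether's theorem holds for these actions: must $R^G$ be affine, or at least Noetherian? We are not aware of an answer in the literature. One difficulty is that $R$ has no proper factor rings in which a failure of finite generation could be detected. Our main result answers both questions in the negative, for every finite group whose order is divisible by $p$:

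\begin{thm}
\label{thm:intro}
Assume $\k$ has characteristic $p > 0$ and is not algebraic over $\F_p$, and let $G$ be a finite group whose order is divisible by $p$. There is a simple affine Noetherian domain $R$, Morita equivalent to a quantum torus, with an outer action of $G$ such that $R^G$ is not affine and does not satisfy the ascending chain condition on two-sided ideals.
\end{thm}

In particular, $R$ has finite global dimension and finite Gelfand--Kirillov dimension, while $R^G$ is neither left nor right Noetherian. Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:realize}, which produces a surjection $R^G \onto C \otimes \End_B(X)$ for any finitely generated module $X$ over any simple quantum torus $B$. The algebra $C$ is nonzero and does not depend on $B$ or $X$. Combining Theorem~\ref{thm:intro} with the positive results above gives the following:

\begin{cor}
\label{cor:intro}
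Assume $\k$ is not algebraic over a finite field. For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item $|G|$ is invertible in $\k$.
\item $R^G$ is affine for every action of $G$ on a simple affine Noetherian domain $R$.
\item $R^G$ is Noetherian for every action of $G$ on a simple affine Noetherian domain $R$.
\end{enumerate}
\end{cor}

The proof replaces factor rings of $R$ with a singularity category. We take $R = \End_S(M)$, where $S$ is a quantum torus and $M$ is a $G$-stable projective right ideal. The ring $S \rtimes G$ is Gorenstein, so a theorem of Buchweitz~\cite{buchweitz} implies that $R^G$ surjects onto the endomorphism ring of $M$ in the singularity category of $S \rtimes G$. We show that $M$ may be chosen to have a prescribed summand in that category, even though it has rank one.

\medskip
Connected graded algebras lie at the opposite extreme from simple ones, and we show by a more elementary argument that Noether's theorem fails there as well:

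\begin{thm}
\label{thm:graded}
Let $\k$ and $G$ be as in Theorem~\ref{thm:intro}. There is a Noetherian connected graded domain $A$ that admits a balanced dualizing complex, with an action of $G$ by graded automorphisms, such that $A^G$ is neither affine nor left or right Noetherian.
\end{thm}

We do not settle whether the fixed ring of a graded action on a Noetherian Artin--Schelter regular algebra is always affine. Our constructions also do not apply over $\overline{\F}_p$ or its subfields.

\subsection*{Overview of the paper}
Section~\ref{sec:background} collects facts about quantum tori and outer actions, and Section~\ref{sec:sing} computes certain morphism spaces in singularity categories of skew group rings. In Section~\ref{sec:realize}, we prove the realization theorem and deduce Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro}. Theorem~\ref{thm:graded} is proven in Section~\ref{sec:graded}.

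\begin{notation}
All algebras and automorphisms are $\k$-linear, and unadorned tensor products are taken over $\k$. Modules are right modules, and Noetherian means left and right Noetherian. If $G$ acts on a vector space $N$, we write $\Tr(n) \ce \sum_{\gamma \in G} \gamma(n)$ for $n \in N$. The bounded derived category of finitely generated modules over a Noetherian ring $\Lambda$ is denoted $\Db(\Lambda)$.
\end{notation}

\section{Fixed rings of simple domains}
\label{sec:simple}

A \emph{quantum torus} is an algebra generated by $z_1^{\pm 1}, \dots, z_n^{\pm 1}$ subject to relations $z_iz_j = q_{ij}z_jz_i$ for $i<j$, where $q_{ij} \in \k^\times$. It is an iterated skew Laurent extension of $\k$, and so it is an affine Noetherian domain of finite global dimension. The monomials in the $z_i^{\pm 1}$ form a basis, and every unit is a scalar multiple of a monomial. A quantum torus is simple if and only if $1$ is its only central monomial~\cite[Proposition 1.3]{MP}. It follows that a tensor product of simple quantum tori is again a simple quantum torus.

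\medskip
We fix the following data for the rest of the paper.

\begin{setup}
\label{setup}
Let $\k$ be a field of characteristic $p > 0$, let $q \in \k$ be transcendental over $\F_p$, and let $G$ be a finite group whose order is divisible by $p$. Let $V$ be the simple quantum torus with generators $x^{\pm 1}, y^{\pm 1}$ and relation $xy = qyx$. Let $U \ce \bigotimes_{\gamma \in G} V$, and write $x_\gamma, y_\gamma$ for the generators of the factor indexed by $\gamma$. The group $G$ acts on $U$ by $\delta(x_\gamma) = x_{\delta\gamma}$ and $\delta(y_\gamma) = y_{\delta\gamma}$. Set $C \ce U^G/\Tr(U)$.
\end{setup}

\subsection{Outer actions and traces}
\label{sec:background}

Suppose $G$ acts on an algebra $S$. The skew group ring $S \rtimes G$ has multiplication determined by $\gamma s = \gamma(s)\gamma$. We identify $S \rtimes G$-modules with $S$-modules $N$ carrying a linear $G$-action such that $\gamma(ns) = \gamma(n)\gamma(s)$, via the rule $n \cdot \gamma = \gamma^{-1}(n)$. In particular, $S$ is an $S \rtimes G$-module, and its submodules are the $G$-stable right ideals. The next result is standard.

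\begin{lemma}
\label{lem:galois}
If $S$ is simple and the action is outer, then there are $a_1, \dots, a_m, b_1, \dots, b_m \in S$ such that
$$
\sum_i a_i\gamma(b_i) = \sum_i \gamma(a_i)b_i =
\begin{cases} 1, & \gamma = 1; \\ 0, & \gamma \ne 1. \end{cases}
$$
\end{lemma}

\begin{proof}
The skew group ring of an outer action of a finite group on a simple ring is simple~\cite[Theorem 2.3]{montgomery}. We may therefore write $1 = \sum_i a_i \tau b_i$ in $S \rtimes G$, where $\tau \ce \sum_{\gamma \in G} \gamma$. Comparing the coefficients of $\gamma$ computes the first sum. The second sum is obtained by applying $\gamma$ to the first sum for $\gamma^{-1}$.
\end{proof}

In the situation of Lemma~\ref{lem:galois}, every $s \in S$ satisfies $s = \sum_i \Tr(sa_i)b_i = \sum_i a_i\Tr(b_is)$. This shows that $S$ is finitely generated and projective over $S^G$ on both sides, as stated in the introduction.

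\begin{lemma}
\label{lem:U}
The following hold:
\begin{enumerate}
\item If $D$ is a quantum torus with trivial $G$-action, then the action of $G$ on $U \otimes D$ is outer. In particular, the action on $U$ is outer.
\item The algebra $C$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by a unit of $U \otimes D$ multiplies $x_1$ by a scalar, whereas $\gamma(x_1) = x_\gamma$. This proves (1). For (2), let $\varepsilon \colon U \to \k$ send an element to the coefficient of the monomial $1$. The map $\varepsilon$ is $G$-invariant, and so $\varepsilon(\Tr(u)) = |G|\varepsilon(u) = 0$ for all $u \in U$. Thus, $1 \notin \Tr(U)$.
\end{proof}

Let $L \ce V/(y-1)V$, and let $\ell_j$ denote the image of $x^j$ in $L$. The elements $\ell_j$, for $j \in \Z$, form a basis of $L$, and we have
\begin{equation}
\label{eqn:L}
\ell_j x = \ell_{j+1} \quad \text{and} \quad \ell_j y = q^j \ell_j.
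\end{equation}
We use $L$ to turn finitely generated modules into cyclic ones. This is an equivariant version of a familiar device in the module theory of simple Noetherian rings; compare Stafford's results on Weyl algebras~\cite{stafford}.

\begin{prop}
\label{prop:cyclic}
Let $B$ be a quantum torus, and let $G$ act on $S_0 \ce U \otimes B$ and on $S \ce S_0 \otimes V$ through the factor $U$. If $N$ is a finitely generated $S_0 \rtimes G$-module, then $N \otimes L$ is generated as an $S$-module by a single element of the form $\Tr(e_0)$.
\end{prop}

\begin{proof}
Choose $a_i, b_i \in U$ as in Lemma~\ref{lem:galois}. For all $n \in N$, we have
$$
\sum_i \Tr(na_i)b_i = \sum_{\gamma \in G} \gamma(n) \sum_i \gamma(a_i)b_i = n.
$$
Since $N$ is finitely generated over $S_0$, there are therefore $n_1, \dots, n_c \in N$ such that $\Tr(n_1), \dots, \Tr(n_c)$ generate $N$ over $S_0$. Set $e_0 \ce \sum_{j=1}^c n_j \otimes \ell_j$, so that $\Tr(e_0) = \sum_j \Tr(n_j) \otimes \ell_j$. By \eqref{eqn:L}, the terms of this sum lie in distinct eigenspaces of $y$, and so each of them belongs to $\Tr(e_0)S$. Multiplying by powers of $x$, we find that $\Tr(e_0)S$ contains $\Tr(n_j) \otimes \ell_i$ for all $j$ and all $i \in \Z$. These elements generate $N \otimes L$ over $S_0$.
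\end{proof}

\subsection{Singularity categories of skew group rings}
\label{sec:sing}

Let $\Lambda$ be a Noetherian ring of finite injective dimension on both sides. Its \emph{singularity category} $\Dsg(\Lambda)$ is the quotient of $\Db(\Lambda)$ by the perfect complexes. We write $\Hom_{\sg}$ and $\End_{\sg}$ for morphisms in this category. A finitely generated module $M$ is \emph{maximal Cohen--Macaulay} if $\Ext^i_\Lambda(M, \Lambda) = 0$ for $i > 0$. A \emph{complete resolution} of such a module is an acyclic complex $P$ of finitely generated projective modules with $\operatorname{coker}(P^{-1} \to P^0) \cong M$.

\begin{thm}[\cite{buchweitz} Chapters 4--6]
\label{thm:buchweitz}
Let $M$ and $M'$ be maximal Cohen--Macaulay $\Lambda$-modules.
\begin{enumerate}
\item The canonical map $\Hom_\Lambda(M, M') \to \Hom_{\sg}(M, M')$ is surjective, and its kernel consists of the maps that factor through a projective module.
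\item The module $M$ has a complete resolution $P$, and $\Hom_{\sg}(M, M'[n]) \cong H^n\Hom_\Lambda(P, M')$ for all $n \in \Z$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:buchweitz} applies to $\Lambda = S \rtimes G$ whenever $S$ is a quantum torus. Indeed, $\Lambda$ is free over $S$ and is coinduced from $S$, so $\Ext^i_\Lambda(M, \Lambda) \cong \Ext^i_S(M, S)$ for every $\Lambda$-module $M$, and similarly on the left. Thus, $\Lambda$ has finite injective dimension on both sides, and a finitely generated $\Lambda$-module that is projective over $S$ is maximal Cohen--Macaulay.

\begin{lemma}
\label{lem:trace}
Let $T$ be an $S \rtimes G$-module and $e \in T^G$. The homomorphism $S \to T$ given by $s \mapsto es$ factors through a projective $S \rtimes G$-module if and only if $e \in \Tr(T)$.
\end{lemma}

\begin{proof}
Set $\Lambda \ce S \rtimes G$ and $\tau \ce \sum_{\gamma \in G} \gamma$. If $e = \Tr(e_0)$, then the map in question is the composition of the $\Lambda$-linear maps $S \to \Lambda$, $s \mapsto \tau s$, and $\Lambda \to T$, $\lambda \mapsto e_0\lambda$. Conversely, a projective $\Lambda$-module is projective over $\k G$, and so each of its $G$-invariant elements is a trace. The image in $T$ of such an element is also a trace.
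\end{proof}

Consider the graded algebra
$$
\mathcal{H} \ce \bigoplus_{n \in \Z} \Hom_{\sg}(U, U[n]),
$$
formed in $\Dsg(U \rtimes G)$. Theorem~\ref{thm:buchweitz}(1) and Lemma~\ref{lem:trace} imply that $\mathcal{H}^0 = C$.

Let $D$ be a quantum torus with trivial $G$-action, and set $\Lambda \ce (U \otimes D) \rtimes G = (U \rtimes G) \otimes D$. Every object of $\Db(D)$ is perfect, so the tensor product over $\k$ induces a functor
$$
\Dsg(U \rtimes G) \times \Db(D) \to \Dsg(\Lambda)
$$
that is exact in each variable. For $Z, Z' \in \Db(D)$, we obtain a natural map
\begin{equation}
\label{eqn:kunneth}
\bigoplus_{j \in \Z} \mathcal{H}^{-j} \otimes \Hom_{\Db(D)}(Z, Z'[j]) \to \Hom_{\sg}(U \otimes Z, U \otimes Z'),
\end{equation}
which is compatible with composition, with the usual Koszul signs.

\begin{lemma}
\label{lem:kunneth}
The map \eqref{eqn:kunneth} is an isomorphism.
\end{lemma}

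\begin{proof}
Both sides are cohomological functors of $Z$ and of $Z'$, and $\Db(D)$ is the thick subcategory generated by $D$. By the five lemma, we may assume $Z = D$ and $Z' = D[n]$ for some $n \in \Z$. Let $P$ be a complete resolution of $U$ over $U \rtimes G$. The complex $P \otimes D$ is a complete resolution of $U \otimes D$ over $\Lambda$. Since the terms of $P$ are finitely generated projective modules, the natural map
$$
\Hom_{U \rtimes G}(P, U) \otimes D \to \Hom_\Lambda(P \otimes D, U \otimes D)
$$
is an isomorphism of complexes. By Theorem~\ref{thm:buchweitz}(2), the induced map on $H^n$ is \eqref{eqn:kunneth}.
\end{proof}

\begin{prop}
\label{prop:quotient}
Let $W$ be a finitely generated $D$-module such that $\Hom_D(W, D) = 0$, let $m \in \Z$, and set $Z \ce D \oplus W[m]$. There is a surjective algebra homomorphism
$$
\End_{\sg}(U \otimes Z) \onto C \otimes \End_D(W).
$$
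\end{prop}

\begin{proof}
The graded algebra $\mathcal{E} \ce \bigoplus_j \Hom_{\Db(D)}(Z, Z[j])$ consists of $2 \times 2$ matrices whose lower right entry lies in $\Ext^*_D(W, W)$. Let $\pi \colon \mathcal{E} \to \End_D(W)$ send a matrix to the degree $0$ component of this entry. The map $\pi$ is surjective, and we claim it is multiplicative. Given $\alpha, \beta \in \mathcal{E}$, we have
$$
(\alpha\beta)_{22} = \alpha_{22}\beta_{22} + \alpha_{21}\beta_{12}.
$$
Here $\alpha_{21} \in \Ext^*_D(D, W) = \Hom_D(D, W)$, and $\beta_{12} \in \Ext^*_D(W, D) = \Ext^{\ge 1}_D(W, D)$. Thus, $\alpha_{21}\beta_{12} \in \Ext_D^{\ge 1}(W, W)$. Since $\Ext^*_D(W, W)$ is nonnegatively graded, the claim follows.

We conclude that $\pi$ is a surjection of graded algebras, where $\End_D(W)$ is placed in degree $0$. By Lemma~\ref{lem:kunneth}, the algebra $\End_{\sg}(U \otimes Z)$ is the degree $0$ part of the graded tensor product $\mathcal{H} \otimes \mathcal{E}$. The degree $0$ part of $\operatorname{id} \otimes \pi$ is the desired surjection onto $\mathcal{H}^0 \otimes \End_D(W)$.
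\end{proof}

\subsection{Realizing endomorphism rings}
\label{sec:realize}

We can now state the realization theorem from which Theorem~\ref{thm:intro} will follow.

\begin{thm}
\label{thm:realize}
Let $B$ be a simple quantum torus and $X$ a finitely generated $B$-module. There is an algebra $R$ with an action of $G$ such that:
\begin{enumerate}
\item $R$ is a simple affine Noetherian domain that is Morita equivalent to $U \otimes B \otimes V$.
\item The action of $G$ on $R$ is outer.
\item There is a surjective algebra homomorphism $R^G \onto C \otimes \End_B(X)$.
\end{enumerate}
\end{thm}

Set $D \ce B \otimes V$, $S \ce U \otimes D$, and $\Lambda \ce S \rtimes G$, where $G$ acts trivially on $D$. Let $W$ denote the $D$-module $X \otimes L$. The main step in the proof is the construction of a right ideal of $S$ with a prescribed image in $\Dsg(\Lambda)$.

\begin{prop}
\label{prop:ideal}
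There is a nonzero $G$-stable right ideal $M \subseteq S$ that is projective over $S$, and an integer $m$, such that $M \cong U \otimes (D \oplus W[m])$ in $\Dsg(\Lambda)$.
\end{prop}

\begin{proof}
Set $S_0 \ce U \otimes B$, and let $r$ be its global dimension. Choose an exact sequence of finitely generated $S_0 \rtimes G$-modules
\begin{equation}
\label{eqn:syzygy}
0 \to N \to P_{r-1} \to \cdots \to P_0 \to U \otimes X \to 0
\end{equation}
with each $P_i$ projective. The $P_i$ are projective over $S_0$, and hence so is $N$. Set $T \ce N \otimes L$, which is a module over $\Lambda = (S_0 \rtimes G) \otimes V$.

The $V$-module $L$ has the free resolution $0 \to V \to V \to L \to 0$ given by left multiplication by $y - 1$. It follows that $T$ has projective dimension at most $1$ over $S$, and that each $P_i \otimes L$ has projective dimension at most $1$ over $\Lambda$. Tensoring \eqref{eqn:syzygy} with $L$ therefore yields an isomorphism
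\begin{equation}
\label{eqn:T}
T \cong (U \otimes W)[-r] \quad \text{in } \Dsg(\Lambda).
\end{equation}

By Proposition~\ref{prop:cyclic}, there is an element $e \in \Tr(T)$ such that $T = eS$. Let $\varphi \colon S \to T$ be the $\Lambda$-linear surjection $s \mapsto es$, and set $M \ce \ker(\varphi)$. This is a $G$-stable right ideal, and it is projective over $S$ because $T$ has projective dimension at most $1$. It is nonzero since, by \eqref{eqn:L}, the element $e$ is annihilated by a nonzero polynomial in $y$.

Lemma~\ref{lem:trace} implies that $\varphi$ vanishes in $\Dsg(\Lambda)$. The triangle
$$
T[-1] \to M \to S \xrightarrow{\varphi} T
$$
thus splits, giving $M \cong S \oplus T[-1]$. By \eqref{eqn:T}, we may take $m = -r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $M$ be as in Proposition~\ref{prop:ideal}, and set $R \ce \End_S(M)$. The group $G$ acts on $R$ by $\gamma(\rho) = \gamma \circ \rho \circ \gamma^{-1}$, and $R^G = \End_\Lambda(M)$.

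We first prove (1). The ring $S$ is simple, so the nonzero finitely generated projective module $M$ is a progenerator. Thus, $R$ is Morita equivalent to $S$, and in particular it is simple and Noetherian. Let $Q$ be the quotient division ring of $S$. We have $M \subseteq M \otimes_S Q \cong Q$, so $R$ embeds in $\End_Q(Q) \cong Q$ and is a domain.

That $R$ is affine follows from an argument of Montgomery--Small~\cite{MS}, which we recall. Write $R = fS'f$, where $S'$ is a matrix ring over $S$, and $f$ is a nonzero idempotent. Since $S'$ is simple, we have $1 = \sum_i u_i f v_i$ for some $u_i, v_i \in S'$. Let $\Sigma$ be a finite set of algebra generators of $S'$ that contains $1$. Inserting $\sum_i u_i f v_i$ between the letters of a word in $\Sigma$ shows that $R$ is generated by the finitely many elements $fvzuf$, where $z \in \Sigma$, $u \in \{1\} \cup \{u_i\}$, and $v \in \{1\} \cup \{v_i\}$.

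As for (2), suppose $\gamma \in G$ acts on $R$ by conjugation by a unit $\rho$. The bijection $\psi \ce \rho^{-1} \circ \gamma$ of $M$ then commutes with every element of $R$. Since $M$ is a progenerator, $\psi$ is right multiplication by a unit $s \in S$. For all $a \in M$ and $s' \in S$, we have
$$
as's = \psi(as') = \psi(a)\gamma(s') = as\gamma(s').
$$
Thus, $\gamma(s') = s^{-1}s's$ for all $s' \in S$, and Lemma~\ref{lem:U}(1) forces $\gamma = 1$.

Finally, we prove (3). By \eqref{eqn:L}, every element of $W$ is annihilated by a nonzero polynomial in $y$. As $D$ is a domain, we have $\Hom_D(W, D) = 0$. An endomorphism of $W$ preserves the eigenspaces $X \otimes \ell_j$ of $y$ and commutes with $x$, so it has the form $\theta \otimes \operatorname{id}_L$ for a unique $\theta \in \End_B(X)$. That is, $\End_D(W) = \End_B(X)$. The $\Lambda$-module $M$ is maximal Cohen--Macaulay, since it is projective over $S$. We therefore have algebra homomorphisms
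\begin{align*}
R^G = \End_\Lambda(M) &\onto \End_{\sg}(M) \\
&\cong \End_{\sg}(U \otimes (D \oplus W[m])) \\
&\onto C \otimes \End_B(X),
\end{align*}
where the first is given by Theorem~\ref{thm:buchweitz}(1), the second by Proposition~\ref{prop:ideal}, and the third by Proposition~\ref{prop:quotient}.
\end{proof}

It remains to find a module whose endomorphism ring is badly behaved. We use the identity $(1+q)^{p^j} = 1 + q^{p^j}$, which also underlies Lech's observation~\cite{lech} that the Skolem--Mahler--Lech theorem fails in characteristic $p$.

\begin{example}
\label{ex:lech}
Let $O \ce \k[u^{\pm 1}, v^{\pm 1}]$, let $\sigma$ be the automorphism of $O$ given by $\sigma(u) = qu$ and $\sigma(v) = (1+q)v$, and let $B \ce O[t^{\pm 1}; \sigma]$, so that $tg = \sigma(g)t$ for $g \in O$. The elements $q$ and $1+q$ are multiplicatively independent, since $q$ is transcendental over $\F_p$. The quantum torus $B$ thus has no central monomial other than $1$, and so it is simple. Set $f \ce v - 1 - u$, and define
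$$
X_1 \ce B/fB, \qquad X_2 \ce B/((u-1)B + (v-1)B), \qquad X \ce X_1 \oplus X_2.
$$
We have $X_1 = \bigoplus_{n \in \Z} (O/fO)t^n$, and $g \in O$ acts on the $n^{\text{th}}$ summand as multiplication by $\sigma^n(g)$. Here $O/fO = \k[u^{\pm 1}, (1+u)^{-1}]$ is a domain. The module $X_2$ has a basis $\{e_n\}_{n \in \Z}$, where $e_n$ is the image of $t^n$, and
$$
e_n g = g(q^n, (1+q)^n)e_n \quad \text{for } g \in O.
$$
A homomorphism out of $X_i$ is determined by the image of $1$, which gives the following:
\begin{enumerate}
\item $\End_B(X_1) = O/fO$. Indeed, $\sigma^n(f) \equiv ((1+q)^n - 1) + ((1+q)^n - q^n)u$ modulo $f$, and this is nonzero for $n \ne 0$.
\item $\End_B(X_2) = \k$, since the kernel of $u - 1$ on $X_2$ is $\k e_0$.
\item $\Hom_B(X_2, X_1) = 0$, since $u - 1$ acts injectively on $X_1$.
\item $\Hom_B(X_1, X_2)$ has a basis $\{\phi_n\}_{n \in I}$, where $\phi_n(1) = e_n$, and $I \ce \{n \in \Z : (1+q)^n = 1 + q^n\}$.
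\end{enumerate}
The set $I$ contains every power of $p$, so it is infinite. Let $E \ce \End_B(X)$ and $E_0 \ce \End_B(X_1) \times \End_B(X_2)$, so that $E = E_0 \oplus \bigoplus_{n \in I} \k\phi_n$. For $g \in O/fO$, the composition $\phi_n \circ g$ sends $1$ to a scalar multiple of $e_n$. It follows that each $\k\phi_n$ is a two-sided ideal of $E$, and so $E$ does not satisfy the ascending chain condition on ideals. Moreover, every finite subset of $E$ lies in a proper subalgebra of the form $E_0 \oplus \bigoplus_{n \in I'} \k\phi_n$ with $I'$ finite. Thus, $E$ is not affine.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Since $\k$ is not algebraic over $\F_p$, we may choose $q$ as in Setup~\ref{setup}. Apply Theorem~\ref{thm:realize} to the module $X$ of Example~\ref{ex:lech}. We obtain a surjection $R^G \onto C \otimes E$, and $C \ne 0$ by Lemma~\ref{lem:U}(2). A strictly ascending chain of ideals of $E$ remains strictly ascending after tensoring with $C$. Every finite subset of $C \otimes E$ lies in $C \otimes E'$ for some affine subalgebra $E' \subseteq E$, and $E' \ne E$. Hence $C \otimes E$ is not affine and fails the ascending chain condition on ideals, and the same is true of $R^G$.
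\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Assume (1). The fixed ring of any affine Noetherian algebra is then affine by \cite[Theorem 1]{MS}. It is Noetherian because the projection $|G|^{-1}\Tr$ shows that $JR \cap R^G = J$ for every right ideal $J$ of $R^G$, and similarly on the left. If (1) fails, then $\k$ and $G$ satisfy the hypotheses of Theorem~\ref{thm:intro}, and so (2) and (3) fail.
\end{proof}

\section{Connected graded domains}
\label{sec:graded}

Let $A$ be a Noetherian connected graded algebra, and let $H^i_\m$ denote local cohomology with respect to $\m \ce A_{\ge 1}$. Recall that $A$ satisfies Artin--Zhang's condition $\chi$ if and only if $H^i_\m(M)$ vanishes in large degrees for every $i$ and every finitely generated graded module $M$~\cite[Section 3]{AZ}. By a theorem of Van den Bergh~\cite[Theorem 6.3]{VdB}, $A$ admits a balanced dualizing complex if and only if $A$ and $A^{\operatorname{op}}$ satisfy $\chi$ and have finite local cohomological dimension. These conditions hold for Noetherian Artin--Schelter regular algebras. We also use the following: if $A \to A'$ is a homomorphism of Noetherian connected graded algebras, and $A'$ is finitely generated over $A$ on both sides, then the local cohomology of a graded $A'$-module is the same over $A$ and over $A'$~\cite[Lemma 8.2 and Theorem 8.3]{AZ}.

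\medskip
Let $\k$, $q$, and $G$ be as in Setup~\ref{setup}. Let $S$ be the skew polynomial ring with generators $t$ and $v_\gamma$, for $\gamma \in G$, all of degree $1$, such that the $v_\gamma$ commute with one another and $tv_\gamma = qv_\gamma t$. The group $G$ acts on $S$ by fixing $t$ and permuting the $v_\gamma$. Let $J$ be the ideal generated by $v_1^2$ and the elements $v_\gamma - v_1$. This ideal is $G$-stable, and $G$ acts trivially on
$$
S/J = \k\langle t, v\rangle/(v^2,\ tv - qvt).
$$
Set $w \ce t + v \in S/J$. For $n \ge 1$, we have
\begin{equation}
\label{eqn:w}
w^n = t^n + (1 + q + \cdots + q^{n-1})vt^{n-1}.
\end{equation}
Let $A \subseteq S$ be the preimage of the polynomial ring $\k[w] \subseteq S/J$. It is a connected graded domain that is stable under $G$.

\begin{prop}
\label{prop:A}
The algebra $A$ is Noetherian and admits a balanced dualizing complex.
\end{prop}

\begin{proof}
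We have $S/J = \k[w] \oplus v\k[w] = \k[w] \oplus \k[w]v$, and so $S = A + v_1A = A + Av_1$. We argue on the right; the left side is handled in the same way.

Let $N$ be a right ideal of $A$, so that $NJ \subseteq N \subseteq NS$. Both $NJ$ and $NS$ are right ideals of $S$, so they are finitely generated over $S$, and hence over $A$. The quotient $NS/NJ$ is a finitely generated module over the Noetherian ring $A/J = \k[w]$. Thus, $N/NJ$ is finitely generated, and so is $N$.

Now let $M$ be a finitely generated graded $A$-module. The cokernel of the map $M \to M \otimes_A S$ is $M \otimes_A (S/A)$, and its kernel is a quotient of $\Tor_1^A(M, S/A)$. Since $SJ \subseteq A$, both are finitely generated $\k[w]$-modules. The algebras $S$ and $\k[w]$ are Noetherian and Artin--Schelter regular, of dimensions $|G|+1$ and $1$, and they are finitely generated over $A$ on both sides. The long exact sequences in local cohomology therefore show that $H^i_\m(M)$ vanishes in large degrees for every $i$, and that it is zero for $i > |G| + 1$. The latter vanishing extends to all graded modules, since $H^i_\m$ commutes with direct limits. Van den Bergh's theorem now applies.
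\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By Proposition~\ref{prop:A}, it only remains to examine $A^G$. Set $\nu \ce \sum_{\gamma \in G} v_\gamma$, and let $\mathfrak{p}$ be the ideal of $S$ generated by the $v_\gamma$. The $G$-invariant linear forms in the $v_\gamma$ are the multiples of $\nu$, and the image of $\nu$ in $S/J$ is $|G|v = 0$. Since $\mathfrak{p}^2 \subseteq J$, the image of $S^G$ in $S/J$ is $\k[t]$. As $q$ is not a root of unity, \eqref{eqn:w} gives $\k[t] \cap \k[w] = \k$. Thus, $(A^G)_{\ge 1} \subseteq J \subseteq \mathfrak{p}$, and so $((A^G)_{\ge 1})^2 \subseteq \mathfrak{p}^2$.

On the other hand, the elements $\nu t^n$, for $n \ge 0$, lie in $J^G \subseteq A^G$ and are linearly independent modulo $\mathfrak{p}^2$. We conclude that $(A^G)_{\ge 1}/((A^G)_{\ge 1})^2$ is infinite dimensional. Hence $A^G$ is not affine, and $(A^G)_{\ge 1}$ is not finitely generated as a left or right ideal.
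\end{proof}

\end{document}
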